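\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Hirokado's singularities in characteristic $2$]
{Hirokado's canonical singularities of dimension three in characteristic $2$: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hirokado listed infinitely many compound Du Val singularities in characteristic $2$ which are nowhere along their singular curve a product of a rational double point and a curve. We give a short proof of his theorem, including the description of the resolutions and of the general hyperplane sections. The list is treated as three equations with variable exponents, and one criterion identifies all sections of type $D$. The assertion that the complete local ring is constant along the singular curve needs a correction: for certain types it fails at exactly one point, and we determine these types.
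\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. In characteristic $2$, each of the threefolds
\[
z^2+wx^2+y^3=0,\qquad z^2+x^3+wy^4=0
\]
is singular along the $w$-axis and admits a crepant resolution. The function $w$ becomes a square on one of the exceptional divisors, and this prevents the singularity from being a product along the axis. Such behaviour does not occur over the complex numbers.

\begin{theorem}[Reid, \cite{Reid80}]
Away from finitely many points, a complex quasi-projective threefold with canonical singularities is smooth or formally isomorphic to the product of a rational double point and a line.
\end{theorem}

Hirokado, Ito and Saito \cite{HIS13} studied the question in positive characteristic, under a hypothesis on hyperplane sections which Sato and Takagi \cite{ST} later showed to hold always. Reid's theorem remains true in characteristic at least $5$, and exactly two further singularities occur in characteristic $3$. In characteristic $2$, Hirokado \cite[Theorem~3.1]{Hi} extended six examples of \cite{HIS13} to an infinite list.

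His proof, the only one we know, is an induction through that list, divided according to the ranges of the indices. The initial cases and many verifications are left to the reader. The hyperplane sections are treated by applying Lipman's algorithm to each equation, and Gr\"obner bases of their Tjurina ideals are recorded up to $D_{11}$.

We prove the result as {\bf Theorem~\ref{main}}. The blow-up recursion and the coordinate changes which name its outcome are Hirokado's; we carry them out once, with variable exponents. The other assertions come from three observations. A translation moves any point of the singular curve to the origin, changing at most one term of the equation. The square root of $w$ excludes a product structure in all cases at once. Finally, the type $D_N^r$ of a surface can be read from its equation modulo $(x^2,z^2)$ (Proposition~\ref{criterion}), so that the infinite series need neither Lipman's algorithm nor Tjurina numbers. This criterion regards the surface as a perturbed conic over $k[[y]]$. For actual conic bundles, the singularities $D_N^r$ are discussed by Tanaka \cite[\S6]{Ta}.

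One assertion of \cite{Hi} is false as printed, namely that the complete local rings at any two points of the singular curve are isomorphic.

\medskip
\noindent{\bf Proposition~\ref{sharp}.}
{\it For the types $\mathbf{E_7^3F_4}$, $\mathbf{D_{2n}^rC_{2r}}$ with $r>n/2$, and $\mathbf{D_{2n+1}^rC_{2r+1}}$ with $r\ge n/2$, the complete local rings at the singular points $w=0$ and $w=1$ are not isomorphic.}
\medskip

We prove that assertion for all other types and all other points. In particular it holds for every germ at the origin. A few misprints in the list are corrected in Remarks~\ref{compare}. References to \cite{Hi} are to the arXiv version.

\section{Preliminaries}

From now on $k$ has characteristic $2$. Let $R=k[[x,y,z]]$, with maximal ideal $\m$, and let $\ord$ denote the order in $k[[y]]$. Put
\[
\mu_{2j}=xy^j,\qquad \mu_{2j+1}=y^jz.
\]
A term with an infinite exponent or index is zero. To integers $N\ge4$ and $0\le r<\lfloor N/2\rfloor$ we attach
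\begin{equation}\label{ns}
n=\lfloor N/2\rfloor,\qquad s=n-r\ \text{ if } r>0,\qquad s=\infty\ \text{ if } r=0 .
\end{equation}
We use the following standard facts on rational double points.

\smallskip
\noindent{\it Artin's list} \cite[\S3]{Artin77}. The singularity $D_N^r$ is defined by
\[
g_N^r=z^2+x^2y+xy^sz+\mu_N .
\]
The Tjurina number $\tau=\dim_kR/(F,F_x,F_y,F_z)$ is $14-2r$ for $E_7^r$ $(0\le r\le3)$ and $16-2r$ for $E_8^r$ $(0\le r\le4)$. The singularities $E_7^3$ and $E_8^1$ are defined by $z^2+x^3+xy^3+xyz$ and $z^2+x^3+y^5+xy^3z$.

\smallskip
\noindent{\it Weierstrass equations} (the cases $\mathrm{III}^*$ and $\mathrm{II}^*$ of \cite{Tate}). Suppose that $z^2+a_1xz+a_3z+x^3+a_4x+a_6$ has nonzero discriminant, and that $a_1,a_3,a_4,a_6\in k[[y]]$ have orders at least $1,3,3,5$. The origin is of type $E_7$ if $\ord a_4=3$, and of type $E_8$ if $\ord a_4>3$ and $\ord a_6=5$.

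\smallskip
\noindent{\it Lipman's types} \cite[\S24]{Lipman69}. A singular point of a normal surface over any field is a rational double point if it has a crepant resolution \cite[Proposition~3.9]{ST}. Give each exceptional curve $E$ of that resolution the weight $h^0(\mathcal O_E)$, taken over the residue field. The types $B_m$, $C_m$, $F_4$ are the chains of $m$, $m$, $4$ curves with weights
\[
(2,\dots,2,1),\qquad(1,\dots,1,2),\qquad(1,1,2,2).
\]
For $B_1$ the single curve is an integral conic which is not regular.

\begin{lemma}\label{units}
Let $M_1,\dots,M_j$ be monomials in $R$ or $R[[w]]$ whose exponent vectors are linearly independent modulo $2$, and let $u_0,\dots,u_j$ be units. After multiplying the coordinates by units, $u_0z^2+\sum u_iM_i$ becomes a unit multiple of $z^2+\sum M_i$.
\end{lemma}

\begin{proof}
We have to multiply each $M_i/z^2$ by $u_i/u_0$. The exponent matrix of the $M_i/z^2$ has an odd $j\times j$ minor, and units have roots of every odd order.
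\end{proof}

In the rest of this section $b,c,d,e\in k[[y]]$ have orders at least $1,2,2,3$.

\begin{lemma}\label{conic}
Let $F=uz^2+vx^2y+bxz+cx+dz$ with units $u,v\in R$, and suppose that $N=\ord(c^2+yd^2)$ is finite. Put $r=\max(0,n-\ord b)$. Then an automorphism of $R$ preserving the ideal $(y)$ carries $F$ to a unit multiple of $g_N^r$.
\end{lemma}

\begin{proof}
If $N$ is even, then $c$ divides $d$, and $x\mapsto x+(d/c)z$ removes $dz$. If $N$ is odd, then $yd$ divides $c$, and $z\mapsto z+(c/d)x$ removes $cx$. In both cases the only other effect is to change the units $u,v$, and what remains of $cx+dz$ is a unit multiple of $\mu_N$. If $\ord b\ge n$, then $bxz\in\m\mu_N$ can be merged with that term. Now apply Lemma~\ref{units}.
\end{proof}

\begin{proposition}\label{criterion}
Let $I=z^2\m+x^2\m^2$ and $\kappa\in k^\times$, and let $F\in R$ satisfy
\begin{equation}\label{shape}
F\equiv z^2+\kappa x^2y+bxz+cx+dz+e\pmod I .
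\end{equation}
Let $4\le N<\min(\ord e^2,\ord b^2e)$. Then $F$ defines a rational double point of type $D_N$ if and only if $\ord(c^2+yd^2)=N$. In that case the type is $D_N^r$ with $r=\max(0,n-\ord b)$.
\end{proposition}

\begin{proof}
We first remove $e$. Suppose that $\nu=\ord e$ is finite, and take $p,q\in k[[y]]$ with $p^2,yq^2\in(y^\nu)$. The translation $x\mapsto x+q$, $z\mapsto z+p$ maps $I$ into $I+y^{\nu-1}\m^2$. Hence it preserves the form \eqref{shape}, and the new coefficients satisfy
\begin{equation}\label{translate}
\begin{aligned}
&\tilde b\equiv b &&\pmod{y^{\nu-1}},\\
&\tilde c\equiv c+bp,\quad \tilde d\equiv d+bq &&\pmod{y^{\nu}},\\
&\tilde e\equiv e+p^2+dp+\kappa yq^2+cq &&\pmod{y^{\nu+1}}.
\end{aligned}
\end{equation}
If $\nu$ is even, take $q=0$, with $p=e/d$ if $2\ord d<\nu$ and $p=\lambda y^{\nu/2}$ otherwise. If $\nu$ is odd, take $p=0$, with $q=e/c$ if $2\ord c<\nu$ and $q=\lambda y^{(\nu-1)/2}$ otherwise. Choosing $\lambda\in k$ as a root of the resulting quadratic equation, we get $\ord\tilde e>\nu$. By the bound on $N$, neither $c^2+yd^2$ modulo $y^{N+1}$ nor $b$ modulo $y^n$ has changed, and the bound still holds. The successive translations converge, so we may assume $e=0$.

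Now $F(x,xY,0)/x^3\equiv\kappa Y$ modulo $(x,Y^2)$. Hence there is $\psi_0\in x^2k[[x]]$ with $F(x,\psi_0,0)=0$. Along $(x,\psi_0,0)$, the derivative $F_y$ has order $2$ in $x$, and $F_z$ has order at least $3$. Therefore
\[
\psi=\psi_0+z\,(F_z/F_y)(x,\psi_0,0)
\]
lies in $(x,z)^2$, and $F(x,\psi,z)\in(z^2)$ by Taylor's formula. The substitution $y\mapsto y+\psi$ thus moves $F$ into $(y,z^2)$. Since $F\in(x,z)$, it changes $F$ only by an element of $(x,z)^3\subset(x^2,z^2)$. Afterwards
\[
F-(bxz+cx+dz)\in(x^2,z^2)\cap(y,z^2)=(x^2y,z^2),
\]
and the coefficients of $z^2$ and $x^2y$ are still $1$ and $\kappa$. If $c=d=0$, the singularity is not isolated. Otherwise Lemma~\ref{conic} gives its type.
\end{proof}

\section{Concrete equations}

Hirokado's equations have three shapes:
\begin{align}
f&=z^2+wx^2+xy^sz+xy^a+y^{2l+1},\tag{B}\\
f&=z^2+x^2y+xy^sz+\mu_N+wy^m,\tag{C}\\
f&=z^2+x^3+h+wy^4.\tag{F}
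\end{align}
They are listed in Tables~\ref{tabD} and~\ref{tabE}, with $n,s$ as in \eqref{ns}. In the first two rows of Table~\ref{tabD}, if $n$ is odd, we require $r\ge1$, and for $r=1$ we allow $s=\infty$ as well as $s=n-1$. These two choices will turn out to be formally isomorphic. We always write $m$ for the last index of the type, so $m=\min(a,l)$ in (B) and $m=4$ in (F).

\begin{table}[ht]
\caption{Equations of type $D$.}\label{tabD}
\begin{tabular}{l|l|l}
\hline
Type & Equation & Condition\\
\hline
$\mathbf{D_{2n}^rB_m}$ & (B), $a=n$, $l=m$ & $\max(r,n/2)\le m<n$\\
$\mathbf{D_{2n}^rB_n}$ & (B), $a=n$, $l=\infty$ & \\
$\mathbf{D_{2n+1}^{n-1}B_{n-1}}$ & (B), $a=\infty$, $l=n-1$ & $n\ge3$\\
$\mathbf{D_N^rC_m}$ & (C) & $5\le m+2\le N\le\min(2m,m+2s)$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Equations (F), of type $\mathbf{E_N^rF_4}$.}\label{tabE}
\begin{tabular}{c|ccccccc}
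\hline
 & $E_7^3$ & $E_7^2$ & $E_7^1$ & $E_8^3$ & $E_8^2$ & $E_8^1$ & $E_8^0$\\
\hline
$h$ & $xy^3+xyz$ & $xy^3+y^3z$ & $xy^3$ & $y^3z$ & $xy^2z$ & $xy^3z$ & $0$\\
\hline
\end{tabular}
\end{table}

Let $C$ be the line $x=y=z=0$, with closed points $P_t=(0,0,0,t^2)$, $t\in k$. We call a type \emph{critical} if it is $\mathbf{E_7^3F_4}$, or $\mathbf{D_N^rC_m}$ with $N=m+2s<2m$. These are the types named in the introduction. Put $C^\circ=C\setminus\{P_1\}$ for a critical type, and $C^\circ=C$ otherwise.

\begin{theorem}\label{main}
Let $X=\Spec k[x,y,z,w]/(f)$, with $f$ as in Table~\ref{tabD} or~\ref{tabE}.
\begin{itemize}
\item[i)] The singular locus of $X$ is $C$.
\item[ii)] The complete local rings of $X$ at the closed points of $C^\circ$ are all isomorphic.
\item[iii)] A sequence of $m$ blow-ups, each along a smooth curve which is a connected component of the singular locus, is a crepant resolution of $X$. After the first blow-up, the singular locus consists of the disjoint curves given in Table~\ref{tabB}. If $m=1$, the exceptional divisor is irreducible and singular.
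\item[iv)] At no closed point of $C$ is the complete local ring of $X$ a power series ring in one variable over a rational double point $R/(g)$.
\item[v)] A general hyperplane section of $X$ has one singular point, a rational double point whose Artin type is the first symbol in the type of $f$. The generic hyperplane section has a rational double point whose Lipman type is the second symbol.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The first blow-up.}\label{tabB}
\begin{tabular}{l|l|l}
\hline
Type & Singular curves & $N'$\\
\hline
$\mathbf{D_4^rB_1}$ & none & \\
$\mathbf{D_4^rB_2}$ & $A_1$ & \\
other $\mathbf{D_N^rB_m}$ & $\mathbf{D_{N'}^{r'}B_{m-1}}$ & $\min(N-2,4m-4)$\\
\hline
$\mathbf{D_N^rC_3}$ & $A_1$, $A_1$ & \\
$\mathbf{D_N^rC_4}$ & $A_1$, $\mathbf{D_4^{r'}B_2}$ & $4$\\
$\mathbf{D_N^rC_m}$, $m\ge5$ & $A_1$, $\mathbf{D_{N'}^{r'}C_{m-2}}$ & $\min(N-2,2m-4)$\\
\hline
$\mathbf{E_7^3F_4}$ & $\mathbf{D_6^2B_3}$ & \\
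other $\mathbf{E_N^rF_4}$ & $\mathbf{D_6^1B_3}$ & \\
\hline
\end{tabular}
\end{table}

In Table~\ref{tabB}, $A_1$ means that the threefold is formally the product of $A_1$ and a line at every point of the curve. A bold symbol means that, at the points over $C^\circ$, it is formally isomorphic to the hypersurface of that type at $P_0$. We put $n'=\lfloor N'/2\rfloor$ and $r'=\max(0,r-n+n')$, except that $r'=\max(1,r-n+n')$ in the third row when $N'\equiv2\pmod4$.

\begin{proof}
\emph{Step 1. The singular locus and the resolution.}
In this step we allow any $s\ge1$. In (B) we assume only that $1\le l<a$ or $2\le a<l=\infty$, and in (C) only that $5\le m+2\le N$.

At a singular point, $f_w=0$ gives $x=0$ in (B), and $y=0$ in (C) and (F). The equations $f=f_x=f_y=0$ then give $x=y=z=0$. Conversely $f$ has multiplicity $2$ along $C$. This proves i).

All our centres will be smooth double curves of hypersurfaces in smooth fourfolds, so all the blow-ups are crepant by adjunction. Since $f(0,0,z,w)=z^2$, the blow-up of $C$ is covered by the $y$-chart, given by $(x,z)\mapsto(xy,yz)$, and the locus $y=0$ of the $x$-chart, given by $(y,z)\mapsto(xy,xz)$.

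In the $x$-chart, (B) is smooth, because its $w$-derivative is $1$. The equations (C) and (F) become $z^2+uxy$ and $z^2+ux$, with $u\equiv1$ modulo $(y,z)$. So outside the $y$-chart there is one $A_1$ curve for (C), and no singularity for (B) or (F). The $y$-chart is as follows.

\begin{itemize}
\item[(B)] The pair $(a,l)$ becomes $(a-1,l-1)$. If $l=1$, the chart is smooth. If $(a,l)=(2,\infty)$, its equation is $z^2+x(y+y^sz+wx)$, whose singular locus is the $A_1$ curve $x=y=z=0$.
\item[(C)] The pair $(N,m)$ becomes $(N-2,m-2)$. If $m=3$, the equation is $z^2+yw'$ for a coordinate $w'\equiv w+x^2$ modulo $(y,z)$. Its singular locus is the $A_1$ curve $y=z=0$, $w=x^2$. If $m=4$, absorb the multiples of $y^2$ into $wy^2$ and exchange $x$ and $y$. We obtain $\mathbf{D_4^1B_2}$ if $s=1$, and $\mathbf{D_4^0B_2}$ otherwise.
\item[(F)] The equation is $z^2+x^3y+y^{-2}h(xy,y,yz)+wy^2$. The term $xyz$ of $h$ is unchanged, and all its other terms become multiples of $y^2$. The same absorption and exchange give $\mathbf{D_6^2B_3}$ for $E_7^3$, and $\mathbf{D_6^1B_3}$ with $s=\infty$ otherwise.
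\end{itemize}
These absorptions do not change $w$ on the new singular curve. By induction on $m$, we reach a crepant resolution $\tilde X\to X$ after $m$ blow-ups.

\smallskip
\emph{Step 2. Proof of} ii).
We move $P_t$ to the origin. Equation (B) is invariant under $z\mapsto z+tx$, $w\mapsto w+t^2+ty^s$, which settles that case.

In (C), substitute $z\mapsto z+ty^j$ if $m=2j$, and $x\mapsto x+ty^j$ if $m=2j+1$. This adds $t^2y^m+t\mu_{m+2s}$ to $f$. When $N-m$ is odd it also adds $ty^{n+j}$, and then $n+j>m$. Absorbing the powers of $y$ into $wy^m$, we find that the equation centred at $P_t$ is
\begin{equation}\label{Ct}
g_N^r+t\mu_{m+2s}+wy^m .
\end{equation}
Apply Lemma~\ref{conic} to $g_N^r+t\mu_{m+2s}$, for which $c^2+yd^2=y^N+t^2y^{m+2s}$, and rescale $w$. This recovers $f$ unless $N=m+2s$ and $t=1$. In that case either the type is critical, or $N=2m$ and $w\mapsto w+x$ restores the cancelled term $\mu_N$.

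In (F), substitute $z\mapsto z+ty^2$ and $w\mapsto w+t^2$. This adds $ty^2h_z$ to $f$. Except for $E_7^3$, the added term lies in $y^4\m$ and is absorbed into $wy^4$. For $E_7^3$ we get
\begin{equation}\label{Ft}
z^2+x^3+(1+t)xy^3+xyz+wy^4,
\end{equation}
and Lemma~\ref{units} applies if $t\ne1$.

\smallskip
\emph{Step 3. End of the proof of} iii).
It remains to identify the $y$-chart in the third and sixth rows of Table~\ref{tabB}. By ii) it suffices to do this at its origin.

In (C), if $N-2>2m-4$, a shift of $w$ replaces $\mu_{N-2}$ by $\mu_{2m-4}$, since both lie in $y^{m-2}\m$. In either case Lemma~\ref{conic} then gives $g_{N'}^{r'}+wy^{m-2}$.

Write $[a,s,l]$ for the complete local ring of (B) at the origin. For $a\ge2$ and $s,l\ge1$ we have
\begin{align*}
[a,s,l]&\cong[2l,s,l]&&\text{if } a>2l,\\
[a,s,l]&\cong[a,\infty,l]&&\text{if } s\ge a,\\
[a,\infty,l]&\cong[a,a-1,l]&&\text{if $a<2l$ and $a$ is odd.}
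\end{align*}
For the first rule, $y\mapsto y+x$ adds $xy^{2l}$ and an element of $x^2\m$, which is absorbed into $wx^2$; and $xy^{2l}+xy^a$ is a unit multiple of $xy^{2l}$. For the second, $xy^a+xy^sz$ is a unit multiple of $xy^a$. For the third, $y\mapsto y+z$ adds $xy^{a-1}z+y^{2l}z$, and then $x\mapsto x+y^{2l-a}z$ cancels $y^{2l}z$; the only other effect is to multiply $z^2$ by a unit. In each case Lemma~\ref{units} removes the units.

The third rule shows that two equations with the same name are formally isomorphic. For even $N$, the first two rules turn $[a-1,s,l-1]$ into the type stated in Table~\ref{tabB}. For odd $N$, the chart is already the stated equation if $m\ge3$, and the first rule gives $\mathbf{D_4^1B_1}$ if $m=2$.

\smallskip
\emph{Step 4. Proof of} iv).
By Step 1, one of the centres is the singular line of an equation (B), or the curve $y=z=0$, $w=x^2$. On the corresponding exceptional prime divisor $E\subset\tilde X$ we have $w=(z/x)^2$ or $w=x^2$. Thus $w+t^2$ is a square in $k(E)$, and cannot be a uniformizer at a point of codimension one of $E$. Every closed fibre of the surjection $E\to C$ is therefore non-reduced.

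Suppose that $\hat{\mathcal O}_{X,P_t}\cong A[[w']]$ for a rational double point $A$, and let $\hat X$ be its spectrum. The centres at each stage are disjoint, so $\tilde X$ is obtained by repeatedly blowing up the whole reduced singular locus. This process commutes with the regular morphisms $\hat X\to X$ and $\hat X\to\Spec A$. Hence the reduced exceptional set of $\tilde X\times_X\hat X$ is $Z\times_k\Spec k[[w']]$, where $Z$ is the reduced exceptional curve over $A$. The pull-back of $E$ is a reduced union of components of this set. Its closed fibre is then reduced, a contradiction.

\smallskip
\emph{Step 5. The Lipman type.}
Write a hyperplane as
\begin{equation}\label{plane}
w=\iota+\xi x+\eta y+\theta z .
\end{equation}
As is usual in Bertini arguments (cf.~\cite{CGM}), we solve for $\iota$ and see that the generic section, defined over $k(\xi,\eta,\theta,\iota)$, is a localization of $X\times\mathbf A^3$. Its only singular point lies over the generic point of $C$, with residue field purely transcendental over $K=k(w)$. So $\tilde X$ induces a crepant resolution of it, and we may read the weighted graph from the exceptional curves of Step 1 over $K$.

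In (B), the first curve is the integral conic $z^2+wx^2=0$, whose only non-regular point is the origin of the $y$-chart. If $m>1$, this point is the next centre. The conic then becomes $\mathbf P^1_{K(\sqrt w)}$, of weight $2$, and meets the next curve away from all later centres. The last curve is a conic over $K$, of weight $1$. This is the chain $B_m$. When $l=\infty$, the $y$-axis lies on the surface and passes through all the centres, and its final strict transform meets only the last curve.

In (C) and (F), the first curve is a line $L$, of weight $1$, which is the $x$-axis of the $y$-chart. In (F), the exchange of $x$ and $y$ makes $L$ the $y$-axis just considered. It is thus attached to the end of weight $1$ of $B_3$, which gives $F_4$.

In (C), the line $L$ also meets the conic of weight $1$ over the $A_1$ point of the $x$-chart. If $m=3$, the other singular point on $L$ has residue field $K(\sqrt w)$, and we get $(1,1,2)$. If $m=4$, then $L$ is attached to $B_2$ as above, and we get $(1,1,1,2)$. If $m\ge5$, then after the next blow-up $L$ and the new line pass through the new $A_1$ point of the $x$-chart in different directions. So the chain $C_{m-2}$, which begins with the conic over that point, is prolonged by two curves of weight $1$. This gives $C_m$.

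\smallskip
\emph{Step 6. The Artin type.}
Let $F(x,y,z)=0$ be the section by \eqref{plane}, with general $\xi,\eta,\theta$ and $\iota=t^2$ in $k$. By Bertini's theorem it is smooth outside the origin.

\emph{Case} (C). The substitution of Step 2 turns $F$ into \eqref{Ct} with $w$ replaced by $\xi x+\theta z+\varphi(y)$, where $\varphi(0)=0$. In the notation \eqref{shape},
\[
b=y^s,\qquad\ord e>m,\qquad c^2+yd^2=y^N+t^2y^{m+2s}+\xi^2y^{2m}+\theta^2y^{2m+1}.
\]
Since $N\le\min(2m,m+2s)$, Proposition~\ref{criterion} gives $D_N^r$.

\emph{Case} (B). After $z\mapsto z+tx$ and a renaming of the general constants,
\[
F\equiv z^2+x^2(\xi x+\eta y+\theta z)+xy^sz+xy^a+y^{2l+1}\pmod I .
\]
Let $G$ be the cubic part of $F$. The polynomial $G(1,Y,0)=\xi+\eta Y+\cdots$ has a simple root $\alpha\ne0,1$. Put $\beta=(G_z/G_y)(1,\alpha,0)$; since $\theta$ is general, $\beta\ne0,1$. The substitution $y\mapsto y+\alpha x+\beta z$ removes $x^3$ and $x^2z$, and gives $x^2y$ a nonzero coefficient $\kappa$. So $F$ takes the form \eqref{shape}. Expanding modulo $(x^2,z^2)$, we find
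\[
b=y^s+a\beta y^{a-1},\qquad c=y^a+\alpha y^{2l},\qquad d=\beta y^{2l},\qquad e=y^{2l+1}.
\]
In the first two rows of Table~\ref{tabD} we have $\ord(c^2+yd^2)=2n$ and $\min(n,\ord b)=n-r$. The bound in Proposition~\ref{criterion} holds because $l\ge\max(r,n/2)$, so the type is $D_{2n}^r$. In the third row we have $s=1$ and $l=m\ge2$. Apply \eqref{translate} once, with $p=0$ and $q=\kappa^{-1/2}y^m$. Then $b,c,d$ have orders $1,2m,m+1$, and $\ord e\ge2m+2$. The proposition gives $D_{2m+3}^m=D_{2n+1}^{n-1}$.

\emph{Case} (F). Here $F$ is a Weierstrass equation over $k[[y]]$. Its discriminant is nonzero, being a polynomial in $\theta$ with leading term $y^{16}\theta^4$. After $z\mapsto z+ty^2$, the criterion recalled in Section 2 gives $E_7$ in the first three columns of Table~\ref{tabE} and $E_8$ in the others. It remains to find $\tau$.

Let $T=(F,F_x,F_y,F_z)$. The ideal
\[
J=T+(y^4)=(z^2+x^3+h,\ x^2+h_x,\ h_y,\ h_z,\ y^4)
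\]
does not depend on the hyperplane:
\[
\begin{array}{c|l|c}
 & J & \dim_kR/J\\
\hline
E_7^2 & (z^2,\ x^2,\ (x+z)y^2,\ y^3) & 10\\
E_7^1 & (z^2,\ x^2+y^3,\ xy^2,\ y^4) & 12\\
E_8^3 & (z^2,\ x^2,\ y^2z,\ y^3) & 10\\
E_8^2 & (z^2,\ x^2+y^2z,\ xy^2,\ y^4) & 12\\
E_8^1 & (z^2,\ x^2+y^3z,\ xy^2z,\ xy^3,\ y^4) & 13\\
E_8^0 & (z^2,\ x^2,\ y^4) & 16
\end{array}
\]
Except for $E_7^3$ and $E_8^1$, one of $F_y=h_y+\eta y^4$ and $F_z=h_z+\theta y^4$ divides $y^4$. Then $T=J$, and $\tau$ has the required value. In the two remaining cases, the special section $w=0$, respectively $w=y$, is Artin's equation. Upper semicontinuity gives $\tau\le8$, respectively $13\le\tau\le14$. By Artin's list, the types are $E_7^3$ and $E_8^1$.
\end{proof}

\begin{remarks}\label{compare}
i) Tables~\ref{tabD} and~\ref{tabE} contain exactly the types of \cite[Theorem~3.1]{Hi}. There $\mathbf{D_4^rB_1}$ is written without $xy^2$, and $\mathbf{D_{2n}^0C_n}$ also occurs without $xy^n$. These terms are supplied by the linear changes $(y,w)\mapsto(y+x,\,w+x+y+rz)$ and $w\mapsto w+x$, which affect none of the assertions.

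ii) The numbers of blow-ups printed there for $\mathbf{D_6^1C_4}$, $\mathbf{D_8^0C_5}$, $\mathbf{D_8^0C_6}$, $\mathbf{E_7^2F_4}$, $\mathbf{E_8^2F_4}$ should read $4,5,6,4,4$. Where the general formula printed there yields the unlisted symbol $\mathbf{D_{2n'}^0B_{m-1}}$ with $n'$ odd, the upper index should read $1$.
\end{remarks}

\section{On homogeneity}

We show that the point removed in Theorem~\ref{main}~ii) has to be removed.

\begin{proposition}\label{sharp}
If the type of $X$ is critical, then $\hat{\mathcal O}_{X,P_0}$ and $\hat{\mathcal O}_{X,P_1}$ are not isomorphic.
\end{proposition}

\begin{proof}
Call a formal hypersurface section \emph{transversal} if its equation restricts to a uniformizer on the singular curve. Isomorphisms preserve this property. At $P_0$, the transversal section $w=0$ is $D_N^r$ or $E_7^3$. By \eqref{Ct} and \eqref{Ft}, every transversal section at $P_1$ has the form
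\[
z^2+x^2y+xy^sz+\varphi y^m\qquad\text{or}\qquad z^2+x^3+xyz+\varphi y^4,\qquad\varphi\in\m .
\]
In the first case $\ord b=s$, $\ord e>m$ and $\ord(c^2+yd^2)\ge2m$. Since $N=m+2s<2m$, Proposition~\ref{criterion} shows that the section is not of type $D_N$.

In the second case, blow up the origin of the section. The only singular point on the exceptional line has an equation $z^2+x^3y+xyz+\varphi_1y^3$ with $\varphi_1\in R$. For $E_7^3$ the corresponding equation is $z^2+x^3y+xyz+xy^2$. On the reduced tangent cone $z=0$, the cubic parts restrict to a scalar multiple of $y^3$ and to $xy^2$. These forms are not equivalent, so the section is not $E_7^3$.
\end{proof}

\begin{remark}
The smallest case, $\mathbf{D_5^1C_3}$, can be checked directly. Write the equation at a point as $z^2+G+\cdots$, with $G$ cubic. In characteristic $2$, the complete local $k$-algebra determines the ideal $(z^2,G)$ up to a linear change of coordinates. At $P_1$ we have $G=x^2y+xyz$, so this ideal lies in $(x,z)^2$. At $P_0$ we have $G=x^2y+xyz+y^2z$, and it does not lie in the square of any ideal generated by two linear forms.
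\end{remark}

\end{document}
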